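\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Spectra of smooth sequences]{Discrete spectrum and weak mixing for smooth sequences over odd alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence over two positive integers $a<b$ is smooth if all of its iterated run-length encodings are again sequences over $\{a,b\}$. We prove that every ergodic shift-invariant measure on the smooth sequences over $\{1,3\}$ has pure discrete spectrum, and we identify the rotation. This settles a problem of Jamet, Marcovici, Poirier and de la Rue.

We also treat other pairs of odd letters. If $(b-a)^2<2(a+b)-4$, then every ergodic measure again has pure discrete spectrum. If $(b-a)^2>2(a+b)$ and $a\ge 3$, then all eigenvalues are roots of unity, and for coprime letters the only ones are $\pm1$. For the alphabets between these two ranges, other than $\{1,3\}$, the existence of irrational eigenvalues depends on the measure.
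\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In 1939 Oldenburger \cite{O}, and in 1965 Kolakoski \cite{K}, considered a sequence over $\{1,2\}$ which equals the sequence of its own run lengths. It is still unknown whether its letters have frequencies. The usual setting for this and related questions is the class of \emph{smooth} sequences, those which can be run-length encoded indefinitely without leaving the alphabet; see \cite{D}.

More is known when the two letters $a<b$ have the same parity, since the self-describing sequences then come from substitutions. For even letters, Sing \cite{Si} proved that these have pure discrete spectrum. For odd letters, the substitution is of Pisot type exactly when $(b-a)^2\le 2(a+b)$, and is unimodular exactly when $b=a+2$, see \cite{BS, Si2}. In 2004, Baake and Sing \cite{BS} proved pure discreteness for the self-describing sequence over $\{1,3\}$.

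Each alphabet carries uncountably many other smooth sequences. Brlek, Jamet and Paquin \cite{BJP} studied their recurrence for letters of equal parity. In 2026, Jamet, Marcovici, Poirier and de la Rue \cite{JMPR} partitioned the smooth sequences over $\{1,3\}$ into a continuum of uniquely ergodic subshifts. Frequencies over other alphabets of equal parity are treated by Cassaigne and Henry \cite{CH}. Problem~3 of \cite{JMPR} asks whether the measure preserving systems found there can have nontrivial eigenfunctions, can be mixing, or can be of finite rank.

These systems are $S$-adic, that is, generated by sequences of substitutions. For families of such systems, pure discrete spectrum has mostly been obtained for almost every sequence, under a Pisot condition, as in \cite{BST}. Mercat and Akiyama \cite{MA} obtain it for all sequences in one particular pair of substitutions. Our results on discrete spectrum concern every sequence. They include non-unimodular families and, over $\{1,3\}$, a substitution which is not primitive and has $1$ as an eigenvalue.

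\subsection{Main results}
Fix odd integers $1\le a<b$. Let $X$ be the space of bi-infinite smooth sequences over $\{a,b\}$ and let $T$ be the shift. As we recall in \S~\ref{ss:notation}, $X$ is a disjoint union of closed sets $Y_c$, indexed by \emph{directive sequences} $c\in\{a,b\}^{\mathbb N}$, and $T$ exchanges these sets in pairs. Thus each ergodic system $(X,T,\mu)$ is a tower of height two over an ergodic system $(Y_c,S,\nu)$, where $S=T^2$ is the first return map to $Y_c$. The eigenvalues of $T$ are the square roots of those of $S$, so that $-1$ is always among them. One system has pure discrete spectrum if and only if the other does.

In all that follows, $\nu$ is an arbitrary ergodic $S$-invariant probability measure on $Y_c$. We call $c$ \emph{alternating} if $c_{k+1}\ne c_k$ for all $k$.

\begin{Thm}\label{t:oneThree}
Let $\{a,b\}=\{1,3\}$. For every $c$, the system $(Y_c,S,\nu)$ is isomorphic to the translation by $(\nu[11],\nu[33])$ on the closed subgroup of $\mathbb R^2/\mathbb Z^2$ which this vector generates. If $c$ is not eventually alternating, this subgroup is the whole torus.
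\end{Thm}

Ergodic transformations with pure discrete spectrum have rank one \cite{dJ}. The theorem therefore answers all three parts of the problem of \cite{JMPR}: for each of those systems the eigenfunctions span $L^2$, mixing fails, and the rank is one.

For odd letters, the integer $2(a+b)-(b-a)^2$ is congruent to $4$ modulo $8$. We call the alphabet \emph{narrow} if this integer exceeds $4$, \emph{critical} if it equals $4$, and \emph{wide} if it is negative. The critical alphabets are $\{1,3\},\{3,7\},\{7,13\},\dots$. We write $e(\theta)=e^{2\pi i\theta}$, and let $\Gamma\subset\mathbb R$ be the group generated by the frequencies of the tiles defined in \S~\ref{ss:notation}.

\begin{Thm}\label{t:narrow}
Suppose that the alphabet is narrow. For every $c$, the system $(Y_c,S,\nu)$ has pure discrete spectrum, with group of eigenvalues $e(\Gamma)$. If $b=a+2$, it is isomorphic to the translation by $(\nu[aa],\nu[bb])$ on $\mathbb R^2/\mathbb Z^2$.
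\end{Thm}

The self-describing sequences correspond to constant $c$. Thus pure discreteness, shown in \cite{BS} for $\{1,3\}$, holds for them over every narrow alphabet.

\begin{Thm}\label{t:wide}
Suppose that the alphabet is wide, and that one of the following holds:
\begin{enumerate}
\item[i.)] $a\ge3$;
\item[ii.)] $a=1$, $b\ge 7$ and $c$ is not eventually alternating;
\item[iii.)] $a=1$ and the alternating subwords of $c$ have bounded length.
\end{enumerate}
Let $g=\gcd(a,b)$. Then the group of eigenvalues of $(Y_c,S,\nu)$ is $e(\mathbb Z[1/g])$. In particular, the system is weakly mixing if and only if $a$ and $b$ are coprime.
\end{Thm}

For constant $c$, eigenvalues can also be found from the general theory of substitutions \cite{H, FMN}. Neither of the last two theorems extends to the critical alphabets with $a\ge 3$.

\begin{Prop}\label{p:critical}
Suppose that the alphabet is critical and $a\ge3$. If $c$ is alternating, then $(Y_c,S,\nu)$ is weakly mixing. If $c$ is constant, then it has eigenvalues which are not roots of unity.
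\end{Prop}

The questions on rank and mixing have a uniform answer.

\begin{Prop}\label{p:rank}
For every odd alphabet and every $c$, the system $(Y_c,S,\nu)$ has rank at most three and is not mixing.
\end{Prop}

\noindent
{\bf Conventions.} We write $\|\theta\|$ for the distance from $\theta$ to $\mathbb Z$. Implied constants may depend on the alphabet and on a fixed additive function, but never on the level of a tile.

\subsection{Remaining questions}
We do not determine the spectrum for every odd alphabet and every $c$. The main case left open is that of Proposition~\ref{p:critical}. \emph{For a critical alphabet with $a\ge3$, which $c$ give weak mixing, and which give pure discrete spectrum?} Over the wide alphabets with $a=1$, our argument leaves out the countably many eventually alternating $c$. Over $\{1,5\}$ it leaves out all $c$ with arbitrarily long alternating subwords. Finally, for wide alphabets with $g>1$ we find the eigenvalues but do not show that there is a continuous part in the spectrum.

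\subsection{Notation and terminology}\label{ss:notation}
Set
\[
m=\frac{a-1}2,\qquad n=\frac{b-1}2,\qquad s=\frac{a+b}2,\qquad d=\frac{b-a}2 .
\]
Then $2m=s-d-1$, the integers $s,d$ have opposite parity, and $2(a+b)-(b-a)^2=4(s-d^2)$. The alphabet is narrow, critical or wide according as $s\ge d^2+3$, $s=d^2+1$ or $s\le d^2-1$. A narrow alphabet has $a\ge3$.

\subsubsection{Directive sequences and substitutions}
For $x\in X$, let $x^{(0)}=x$ and let $x^{(k+1)}$ be the sequence of run lengths of $x^{(k)}$. We cut each $x^{(k)}$ into \emph{blocks} of two letters, beginning with the blocks $x_{2i}x_{2i+1}$ of $x$. Suppose that $x^{(k)}$ has been cut. Its runs have odd length, so they begin alternately at the first and at the second letter of a block. Hence the runs of the first kind all consist of one letter $c_k$. Grouping each of these runs with the next run cuts $x^{(k+1)}$ into blocks.

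This defines a continuous map $x\mapsto c=(c_k)_{k\ge0}$, whose fibers are the $Y_c$. Replacing $x$ by $Tx$ changes every $c_k$. Each $Y_c$ is nonempty: it contains the limit points, under $T^2$, of the one-sided smooth sequence whose $k$-th encoding begins with $c_k$ for all $k$. Put $\varepsilon_k=1$ if $c_{k+1}=c_k$, and $\varepsilon_k=-1$ otherwise.

Only three blocks can occur in $x^{(k)}$, namely $A=aa$, $B=bb$ and $M=c_k\bar c_k$, where $\bar c_k$ is the other letter. A block $yy'$ of $x^{(k+1)}$ encodes the word $c_k^{\,y}\,\bar c_k^{\,y'}$. When $c_k=a$, decoding is therefore the substitution
\begin{equation}\label{e:sub}
\sigma_k:\quad A\mapsto A^mMB^m,\qquad B\mapsto A^nMB^n,\qquad
M\mapsto\begin{cases}A^mMB^n&\text{if }\varepsilon_k=1,\\ A^nMB^m&\text{if }\varepsilon_k=-1.\end{cases}
\end{equation}
When $c_k=b$, each of these images is read backwards. For constant $c$ this is the substitution of \cite{BS, Si2}; a substitutive description of all smooth sequences over $\{1,3\}$ is given in \cite{JMPR}.

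From now on we view $x\in Y_c$ as a sequence over $\{A,M,B\}$. Thus $x_i$ denotes its $i$-th block, and $S$ is the shift.

\subsubsection{Tiles, frequencies, additive functions}
For $V\in\{A,M,B\}$, the word $V_k=\sigma_0\cdots\sigma_{k-1}(V)$ is the \emph{tile of level $k$} and type $V$. Each $x\in Y_c$ is canonically a concatenation of tiles of level $k$. The positions where these begin are its \emph{vertices of level $k$}. When we say that one tile contains another, we refer to these decompositions. From \eqref{e:sub},
\[
|A_k|\le|M_k|\le|B_k|,\qquad |B_{k+1}|\le b\,|B_k|,\qquad |A_k|\to\infty .
\]
In particular, $Y_c$ has no periodic points. If $a\ge3$, then every tile of level $k+1$ contains all three tiles of level $k$, and so $|B_k|\le b\,|A_k|$.

The \emph{frequency} $f_k(V)$ is the $\nu$-measure of the set of $x$ in which a tile $V_k$ begins at $0$. We have $\sum_Vf_k(V)|V_k|=1$ and $f_k(M)>0$. The incidence matrix of $\sigma_k$ sends the vector $f_{k+1}$ to $f_k$.

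A real function $r$ on the tiles of level at least $k_0$ is \emph{additive} if each $r(V_{k+1})$, $k\ge k_0$, is the sum of its values on the tiles of level $k$ forming $V_{k+1}$. It then extends to concatenations of tiles, and its \emph{mean} $\sum_V f_k(V)r(V_k)$ does not depend on $k$. The group $\Gamma$, generated by all $f_k(V)$, is the set of means of integer valued additive functions.

\subsection{Outline of the paper}
In \S~\ref{s:elementary} we give coordinates in which all the $\sigma_k$ are governed by one recurrence, along with criteria for discrete spectrum and for eigenvalues. Wide alphabets are treated in \S~\ref{s:wide}. In \S~\ref{s:contraction} we find the eigenvalues for narrow alphabets. The main step towards Theorem~\ref{t:narrow} is in \S~\ref{s:sync}, where we show that a sequence and its translate by the length of a tile synchronize at every scale. The alphabet $\{1,3\}$ needs a different argument, given in \S~\ref{s:oneThree}.

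\section{Elementary identities and spectral criteria}\label{s:elementary}
This section collects tools which apply to all odd alphabets.

\subsection{A recurrence for additive functions}
To the three types we assign the vectors
\[
[A]=(1,-1,0),\qquad [B]=(1,1,0),\qquad [M]=(1,0,1).
\]
They generate the lattice $\Lambda$ of integer vectors with even coordinate sum. The vector of a word is the sum of the vectors of its letters. From \eqref{e:sub} one checks that $[\sigma_k(V)]=\Phi_k[V]$, where
\begin{equation}\label{e:Phi}
\Phi_k(I,U,I')=(sI+dU,\ \varepsilon_k d I',\ I).
\end{equation}
In particular, the incidence matrix of $\sigma_k$ has determinant $\pm d^2$.

An additive function $r$ defines linear forms $r_k$ on $\mathbb R^3$ by $r_k([V])=r(V_k)$, and $r_{k+1}=r_k\circ\Phi_k$. Put $\bar r_k=r_k(1,0,0)=(r(A_k)+r(B_k))/2$. Applying \eqref{e:Phi} to the standard basis gives, for $k\ge k_0+2$,
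\begin{equation}\label{e:rec}
\begin{aligned}
r_k(I,U,I')&=\bar r_kI+d\,\bar r_{k-1}U+\varepsilon_{k-1}d^2\,\bar r_{k-2}I',\\
\bar r_{k+1}&=s\,\bar r_k+\varepsilon_{k-1}d^2\,\bar r_{k-2}.
\end{aligned}
\end{equation}
When $r$ is the length, we write $L_k$ for $r_k$ and $h_k$ for $\bar r_k$. Thus $h_k=(|A_k|+|B_k|)/2$. In this case \eqref{e:rec} holds for all $k\ge0$, with $h_0=1$ and $h_{-1}=h_{-2}=0$.

\subsection{Almost periods and eigenvalues}
For $t\in\mathbb Z$ let $D(t)=\nu\{x\mid x_0\ne x_t\}$. By invariance, $D(t+t')\le D(t)+D(t')$.

\begin{Def}
A \emph{$k$-prefix} is a proper prefix, made of whole tiles of level $k$, of a tile $V_K$ with $K\ge k$ and $f_K(V)>0$.
\end{Def}

Let $P$ be such a prefix. For $k\le j\le K$, let $W^j$ be the type of the tile of level $j$ in $V_K$ which contains the position just after $P$. Then $P$ is the concatenation, for $j=K-1,\dots,k$, of the tiles of level $j$ which precede that tile in $\sigma_j(W^{j+1})$. We call these the \emph{pieces} of $P$. There are fewer than $b$ pieces of each level.

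The following two criteria are of a standard kind, compare \cite{H, So}.

\begin{Lem}\label{l:criteria}
With suprema taken over all $k$-prefixes $P$, the following hold:
\begin{enumerate}
\item[i.)] If $\sup_PD(|P|)\to0$ as $k\to\infty$, then $S$ has pure discrete spectrum.
\item[ii.)] Let $z$ be an integer valued additive function, $\theta\in\mathbb R$ and $r=\theta|\cdot|-z$. If $\sup_P|r(P)|\to0$, then $e(\theta)$ is an eigenvalue.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $|M_K|\to\infty$, every $t\ge0$ is of the form $|P|+t'$ with $P$ a $k$-prefix and $0\le t'<|B_k|$. If $\chi$ is the indicator function of $\{x_0=V\}$, then $\|\chi\circ S^t-\chi\circ S^{t'}\|_2^2\le D(|P|)$. Under the hypothesis of (i), the forward orbit of $\chi$ is thus totally bounded in $L^2$. The bounded functions with this property form an $S$-invariant algebra, which hence contains all cylinder functions. This gives pure discrete spectrum.

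For (ii), let $t_k(x)$ be the distance from $0$ back to the last vertex of level $k$, and set $F_k=e(\theta t_k)$. For almost every $x$ and all $K\ge k$, with $k$ large, we have $F_K(x)/F_k(x)=e(\theta|P|)=e(r(P))$ for some $k$-prefix $P$. Hence the $F_k$ converge in $L^\infty$. Since $F_k\circ S=e(\theta)F_k$ off a set of measure at most $1/|A_k|$, the limit is an eigenfunction.
\end{proof}

\begin{Lem}\label{l:residue}
Suppose that $\|\theta|V_k|\|\to0$ as $k\to\infty$, over the tiles of positive frequency. Write $\theta|V_k|=z(V_k)+r(V_k)$ with $z(V_k)$ a nearest integer. Then $z$ and $r$ are additive on these tiles from some level on, and $\theta\in\Gamma$.
\end{Lem}

\begin{proof}
A tile of positive frequency contains only such tiles. The defect of additivity of $z$ is an integer. It is also the negative of the defect of $r$, which tends to zero. Hence both vanish at high levels. The mean of $r$ is then independent of the level and tends to zero. So $\theta$ is the mean of $z$.
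\end{proof}

\subsection{Towers; Proof of Proposition~\ref{p:rank}}
Let $\mathcal P_k$ be the partition of $Y_c$ according to the type of the tile of level $k$ containing $0$ and the position of $0$ in it. Its atoms are the levels of three Rohlin towers. The $\mathcal P_k$ increase, and $\mathcal P_k$ determines $x_{-l}\cdots x_l$ off a set of measure at most $2l/|A_k|$. They therefore generate the Borel sets up to measure zero, and the rank is at most three.

Over $\{1,3\}$, the failure of mixing follows from Theorem~\ref{t:oneThree}, whose proof does not use it. So let $n\ge2$. For each $k$, choose a tile $V_{k+3}$ whose tower has measure at least $1/3$. It contains at least two tiles of level $k+1$, and so at least two copies of $M_k$. If it contains $B_k$, then it contains two copies of this as well. Indeed, $B_k$ lies in every tile of level $k+1$ when $m\ge1$, and occurs only in runs of length $n$ when $m=0$.

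Thus $V_{k+3}$ contains two copies, at some distance $t_k\ge|A_k|$, of a tile of length at least $b^{-3}|V_{k+3}|$. For every $l$, it follows that
\[
\liminf_{k\to\infty}\ \nu\{x\mid x_i=x_{i+t_k}\text{ for }0\le i<l\}\ge \frac1{3b^3}.
\]
Were $S$ mixing, these measures would converge to $\sum_{|w|=l}\nu[w]^2$. This sum tends to zero as $l\to\infty$, since $\nu$ has no atoms. \qed

\section{Eigenvalues for wide alphabets}\label{s:wide}
We show that eigenvalues satisfy the hypothesis of Lemma~\ref{l:residue}, following the idea of Veech \cite{V} and Host \cite{H}. Some care is needed when $a=1$, as a tower can then have very small measure.

\subsection{The tallest tower has measure bounded below}

\begin{Lem}\label{l:heavy}
For any odd alphabet, each of the conditions {\rm (i)--(iii)} of Theorem~\ref{t:wide} implies that $\inf_kf_k(B)|B_k|>0$.
\end{Lem}

\begin{proof}
If $j\ge k$ and $\varepsilon_j=1$, then $B_k$ lies in $B_j$, hence in $M_{j+1}$, hence in every tile of level at least $j+2$. Under (iii) there is thus an $l$ such that, for all $k$, every tile of level $k+l$ contains $B_k$. Under (i) this holds with $l=1$. In both cases $f_k(B)|B_k|\ge b^{-l}$.

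Now assume (ii), so that $m=0$ and $n\ge3$. Write $\alpha,\omega,\beta$ for the frequencies of $A_k,M_k,B_k$, and use primes for those of level $k+1$. Then $\omega=\alpha'+\omega'+\beta'$, and
\[
(\alpha,\beta)=\begin{cases}(\,n\beta',\ n(\omega'+\beta')\,)&\text{if }\varepsilon_k=1,\\ (\,n(\omega'+\beta'),\ n\beta'\,)&\text{if }\varepsilon_k=-1.\end{cases}
\]
In particular $\alpha\le n\omega$ at every level. Let $\lambda>1$ satisfy $\lambda^2=\lambda+n$; as $n\ge3$ we have $\lambda<n$. Set $\tau_k=(\alpha+\lambda\omega)/\beta$. If $\varepsilon_k=1$, then $\alpha'\le n\omega'$ gives $\tau_k\le1+2\lambda$. If $\varepsilon_k=-1$, then $\tau_k=(\lambda\tau_{k+1}+\lambda^2)/n$.

There are arbitrarily large $j$ with $\varepsilon_j=1$. Downward induction from these shows that $\tau_k\le\max\{1+2\lambda,\ \lambda^2/(n-\lambda)\}$ for all $k$. Finally, $1\le|B_k|(\alpha+\omega+\beta)\le|B_k|\,\beta\,(1+\tau_k)$.
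\end{proof}

\begin{Lem}\label{l:veech}
Suppose that $n\ge2$ and $\inf_kf_k(B)|B_k|>0$. Then all tiles have positive frequency, and every eigenvalue $e(\theta)$ satisfies $\|\theta|V_k|\|\to0$ for $V=A,M,B$.
\end{Lem}

\begin{proof}
The first statement holds because $B_{k+1}$ contains all tiles of level $k$. Let $F$ be an eigenfunction with $|F|=1$, and let $F_k$ be its conditional expectation on $\mathcal P_k$. For $V\in\{A,B\}$, the word $VV$ occurs in $\sigma_k(B)$. Fix one occurrence, and let $E$ be the set of $x$ whose origin lies in a tile $B_{k+1}$, within the first of these two copies of $V_k$. On $E$ we have $F_k\circ S^{|V_k|}=F_k$. Hence
\[
|e(\theta|V_k|)-1|\ \nu(E)^{1/2}\le2\,\|F-F_k\|_2\longrightarrow0 .
\]
Here $\nu(E)=f_{k+1}(B)|V_k|$ is at least a positive constant times $|V_k|/|B_k|$. Therefore $\|\theta|B_k|\|\to0$. Also $\|\theta|A_k|\|\to0$ along those $k$ for which $A_k$ contains $B_{k-2}$.

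If $a\ge3$, this covers all $k\ge2$, and $|M_k|=|B_{k+1}|-n|A_k|-n|B_k|$ finishes the proof. If $a=1$, then $A_{k+1}=M_k$ and it suffices to treat $M$. When $\varepsilon_k=-1$, we have $|M_{k+1}|=|B_{k+1}|-n|B_k|$. When $\varepsilon_k=1$, the tile $A_{k+2}=M_{k+1}$ contains $B_k$.
\end{proof}

\subsection{Rational eigenvalues; Proof of Theorem~\ref{t:wide}}

\begin{Lem}\label{l:gcd}
The three numbers $\theta|V_k|$ are integers for all large $k$ if and only if $\theta\in\mathbb Z[1/g]$.
\end{Lem}

\begin{proof}
Note that $g=\gcd(a,d)=\gcd(s,d)$. By \eqref{e:Phi}, each product $\Phi_k\Phi_{k+1}$ vanishes modulo $g$. Hence $g^{\lfloor k/2\rfloor}$ divides every $|V_k|$.

It remains to show that a prime $p\nmid g$ never divides all three lengths of a given level. If $p\nmid d$, the incidence matrices are invertible modulo $p$, and the lengths of level $0$ equal $1$. If $p\mid d$, then $a\equiv s\equiv b\not\equiv0$ modulo $p$. As $a,s,b$ are the lengths of the words in \eqref{e:sub}, induction gives $|V_k|\equiv a^k$ for each $V$.
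\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:wide}}]
A wide alphabet has $n\ge2$. Let $e(\theta)$ be an eigenvalue. By Lemmas~\ref{l:heavy} and~\ref{l:veech}, the function $r$ of Lemma~\ref{l:residue} is additive at high levels, and $\bar r_k\to0$. Since $d^2\ge s+1$, the recurrence \eqref{e:rec} gives
\[
|\bar r_{k-2}|\le\max\{|\bar r_k|,|\bar r_{k+1}|\}
\]
for all large $k$. Every late term is thus bounded in modulus by a still later one, and so vanishes. By \eqref{e:rec}, $r_k=0$ for large $k$, and Lemma~\ref{l:gcd} gives $\theta\in\mathbb Z[1/g]$. Conversely, for such $\theta$ Lemma~\ref{l:criteria}~(ii) applies with $r=0$.
\end{proof}

\section{Contraction and irrational eigenvalues}\label{s:contraction}
In this section $a\ge3$. We consider the following condition on the lengths:
\begin{equation}\label{e:P}
\text{there is $\rho<1$ such that }\ d^2(h_{j-1}+h_{j-2})\le\rho\,h_j\ \text{ for all }j\ge0 .
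\end{equation}

\subsection{A contracted seminorm}

\begin{Lem}\label{l:ratios}
For a narrow alphabet and any $c$, we have
\[
\Big|\frac{h_{j+1}}{h_j}-s\Big|\le\frac{d^2}{(s-1)^2}\le\frac18
\]
for all $j\ge0$, and \eqref{e:P} holds with $\rho=d^2s/(s-1)^2$. For a critical alphabet and constant $c$, it holds with $\rho=1-s^{-2}$.
\end{Lem}

\begin{proof}
In the narrow case, $8d^2\le 8(s-3)\le(s-1)^2$. The displayed bound follows from \eqref{e:rec} by induction, since the earlier ratios are at least $s-1$. It gives \eqref{e:P}, and $\rho<1$ because $s(s-3)<(s-1)^2$. In the other case $h_j\ge sh_{j-1}$ and $d^2=s-1$.
\end{proof}

For $v=(I,U,I')$, put $H(v)=\max\{|I|,|I'|\}$. From \eqref{e:rec}, the first coordinate of $\Phi_jv$ is
\begin{equation}\label{e:y}
sI+dU=\frac{L_{j+1}(v)}{h_j}+y_j(I,I'),\qquad
y_j(I,I')=-\frac{d^2}{h_j}\big(\varepsilon_{j-1}h_{j-2}I+\varepsilon_jh_{j-1}I'\big).
\end{equation}
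Under \eqref{e:P}, we have $|y_j(I,I')|\le\rho H(v)$.

\begin{Lem}\label{l:contract}
Assume \eqref{e:P} and let $C\ge0$. Suppose that $v_k,\dots,v_K\in\mathbb R^3$ satisfy $|L_j(v_j)|\le Ch_j$, and that the coordinates of each $v_j-\Phi_jv_{j+1}$ have modulus at most $C$. Then
\[
H(v_k)\le\rho^{\lfloor(K-k)/2\rfloor}H(v_K)+O(C).
\]
\end{Lem}

\begin{proof}
By \eqref{e:y}, the first coordinate of $v_j$ has modulus at most $\rho H(v_{j+1})+O(C)$. Its third coordinate is within $C$ of the first coordinate of $v_{j+1}$. Hence $H(v_j)\le H(v_{j+1})+O(C)$, and then $H(v_j)\le\rho H(v_{j+2})+O(C)$. Iterating gives the result.
\end{proof}

\subsection{The group of eigenvalues; Proof of Proposition~\ref{p:critical}}

\begin{Prop}\label{p:group}
Assume \eqref{e:P}. Then the group of eigenvalues is $e(\Gamma)$, and $f_0(A),f_0(M),f_0(B)$ are linearly independent over $\mathbb Q$.
\end{Prop}

\begin{proof}
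Lemmas~\ref{l:heavy}, \ref{l:veech} and~\ref{l:residue} show that all eigenvalues lie in $e(\Gamma)$.

Conversely, let $\theta$ be the mean of an integer valued additive function $z$, and fix a level $k\ge1$ on which $z$ is defined. Then $r=\theta|\cdot|-z$ has mean zero. Given a tile $V_K$ with $K>k$, set
\[
v_K=[V]-|V_K|\sum_Wf_K(W)[W],\qquad v_j=\Phi_jv_{j+1}\quad(k\le j<K).
\]
The vector $v_K$ is bounded, as $|V_K|f_K(W)\le b$. We have $L_j(v_j)=0$ for all $j$, and $r_k(v_k)=r_K(v_K)=r(V_K)$. Lemma~\ref{l:contract} with $C=0$ gives $H(v_k)=O(\rho^{K/2})$. The equation $L_k(v_k)=0$ then gives the same bound for the middle coordinate. Thus $r(V_K)=O(\rho^{K/2})$. Summing over pieces, we see that Lemma~\ref{l:criteria}~(ii) applies.

An integer relation among the $f_0(V)$ is a function $z$ defined from level $0$ on, with $\theta=0$. Then $z(V_K)=-r(V_K)\to0$, so $z$ vanishes at high levels. As the $\Phi_j$ are invertible, $z=0$.
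\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{p:critical}}]
For constant $c$, combine Lemma~\ref{l:ratios} with Proposition~\ref{p:group}.

Let $c$ be alternating. Since $s=d^2+1$, the vector $w=(1,-d,1)$ is fixed by every $\Phi_k$. Hence $L_k(w)=L_0(w)=1$. Given an eigenvalue $e(\theta)$, Lemmas~\ref{l:heavy} and~\ref{l:veech} let us take $z,r$ as in Lemma~\ref{l:residue}. The numbers $r_k(w)$ are eventually constant and tend to zero. So $\theta=z_k(w)$ for large $k$, and $\theta$ is rational. Now $\|\theta|V_k|\|\to0$ forces $\theta|V_k|\in\mathbb Z$ for large $k$. As $g=\gcd(s,d)=1$, Lemma~\ref{l:gcd} gives $\theta\in\mathbb Z$.
\end{proof}

\section{Synchronization of orbits, for narrow alphabets}\label{s:sync}
Throughout this section the alphabet is narrow, and $\rho$ is as in Lemma~\ref{l:ratios}. Our aim is the following.

\begin{Prop}\label{p:almostPeriods}
There is $\kappa<1$ such that $D(|V_K|)=O(\kappa^K)$ for $V=A,M,B$.
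\end{Prop}

Fix $x\in Y_c$ and a tile $V_K$, and set $t=|V_K|$. We compare $x$ with $S^tx$, in the manner of Solomyak's overlap coincidences \cite{So}. We start from vertices of the two sequences which are close to one another. We then move them, one level at a time, until they coincide.

\subsection{Displacements and digits}
Let $u,u'$ be vertices of $x$ of level $k\le K$. Let $[u,u']$ be the sum of the vectors of the tiles of level $k$ between them, with a minus sign if $u'<u$. The \emph{displacement} of the pair is
\[
v=[u,u']-\Phi_k\cdots\Phi_{K-1}[V]\ \in\Lambda .
\]
Thus $L_k(v)=u'-u-t$. Viewed as a pair of level $k-1$, the same two vertices have displacement $\Phi_{k-1}v$.

\begin{Lem}\label{l:bounded}
There is an integer $H_*$, depending only on the alphabet, such that $|u'-u-t|\le h_k$ implies $H(v)\le H_*$.
\end{Lem}

\begin{proof}
For $k\le j\le K$, replace $u$ and $u'$ by the last vertices of level $j$ at or before them, and let $v_j$ be the resulting displacement. Then $v_j-\Phi_jv_{j+1}$ is the difference of the vectors of two words of length less than $b$. Also $|L_j(v_j)|\le h_k+|B_j|\le3h_j$. The two vertices of level $K$ are at distance at most $5h_K$, so $v_K$ is bounded. Now apply Lemma~\ref{l:contract}.
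\end{proof}

\begin{Def}
A \emph{digit} is a pair of integers $(p,q)$ of the same parity, with $|q|\le|p|$ and $|p|+|q|\le2m$.
\end{Def}

\begin{Lem}\label{l:moves}
Let a pair of vertices of level $j+1$ have displacement $v$, and let $(p,q)$ be a digit. Moving each vertex by at most $m$ tiles of level $j$, we can obtain a pair of level $j$ with displacement $\Phi_jv+(p,q,0)$.
\end{Lem}

\begin{proof}
We have $(p,q,0)=\alpha[A]+\beta[B]$, where $\alpha=(p-q)/2$ and $\beta=(p+q)/2$. These are integers of modulus at most $m$, with $\alpha\beta\ge0$. Suppose that $c_j=a$. By \eqref{e:sub}, each vertex of level $j+1$ is followed by $A_j^m$ and preceded by $B_j^m$. If $\alpha,\beta\ge0$, move $u'$ to the right by $\alpha$ tiles and $u$ to the left by $\beta$ tiles. If $\alpha,\beta\le0$, move $u$ to the right by $|\alpha|$ tiles and $u'$ to the left by $|\beta|$ tiles. When $c_j=b$, exchange the roles of $\alpha$ and $\beta$.
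\end{proof}

\subsection{Reaching displacement zero}
Set $J=4H_*+2$.

\begin{Lem}\label{l:steer}
Suppose that $k\ge J$ and that $v_k\in\Lambda$ satisfies $H(v_k)\le H_*$ and $|L_k(v_k)|\le h_k/2$. Then there are digits $(p_j,q_j)$, for $j=k-1,k-2,\dots$, such that the vectors
\begin{equation}\label{e:descent}
v_j=\Phi_jv_{j+1}+(p_j,q_j,0)
\end{equation}
reach $0$ at some $j>k-J$.
\end{Lem}

We first prescribe the outer coordinates of the $v_j$, by rounding the linear recursion in \eqref{e:y}. This is similar to the shift radix systems of \cite{ABBPT}, and the lemma plays the role of the weak finiteness property of \cite{ARS}. The prescription leaves the $q_j$ free, and we use them to keep the $p_j$ in range.

\begin{proof}
{\bf Step 1: Rounding.} Write $v_k=(I_k,U,I_{k+1})$. For $j=k-1,k-2,\dots$, put
\[
H_j=\max\{|I_{j+1}|,|I_{j+2}|\},\qquad y_j=y_j(I_{j+1},I_{j+2}).
\]
Among the integers of modulus at most $\max\{H_j-1,0\}$, let $I_j$ be one closest to $y_j$. Then $H_{j-1}\le H_j$ and $H_{j-2}\le\max\{H_j-1,0\}$. So $H_j$ vanishes after at most $2H_*$ steps.

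Let $e_j=I_j-y_j$, and call $j$ \emph{clipped} if $|e_j|>1/2$. As $|y_j|\le\rho H_j$, a clipped index has $H_j\ge1$, $|I_j|=H_j-1$ and $H_j-1/2<|y_j|\le\rho H_j$. Hence in all cases
\[
|e_j|\le\max\{1/2,\rho\}.
\]
We also set $e_k=L_k(v_k)/h_k$. By hypothesis, $k$ is not clipped.

For $j<k$ define
\[
R_j=e_j-\frac{h_{j+1}}{h_j}\,e_{j+1}.
\]
Substituting \eqref{e:y} and the recurrence for $h_{j+1}$ shows that these are integers:
\begin{equation}\label{e:R}
R_{k-1}=I_{k-1}-sI_k-dU,\qquad R_j=I_j-sI_{j+1}-\varepsilon_{j+1}d^2I_{j+3}\quad(j\le k-2).
\end{equation}
Set $q_k=0$. By \eqref{e:Phi} and \eqref{e:R}, for any integers $q_j$, $j<k$, equation \eqref{e:descent} holds with
\begin{equation}\label{e:p}
p_j=R_j-dq_{j+1},\qquad v_j=(I_j,\ \varepsilon_jdI_{j+2}+q_j,\ I_{j+1}).
\end{equation}

\medskip
\noindent
{\bf Step 2: Bounds.} We claim that
\begin{equation}\label{e:bounds}
|R_j|\le\begin{cases}\lceil s/2\rceil&\text{if $j+1$ is not clipped},\\ d^2&\text{if $j+1$ is clipped}.\end{cases}
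\end{equation}
In the first case, Lemma~\ref{l:ratios} gives
\[
|R_j|\le\frac s2+\frac{d^2}{2(s-1)^2}+\max\Big\{\frac12,\ \frac{d^2s}{(s-1)^2}\Big\}<\frac s2+1,
\]
where we used $(s-3)(s+1/2)<(s-1)^2$.

In the second case, write $H=H_{j+1}$ and suppose that $y_{j+1}>0$; the other sign is symmetric. Then $I_{j+1}=H-1$ and $e_{j+1}<-1/2$. Thus $R_j>(s-1)/2-1>0$. Since $|I_j|\le H-1$ and $|I_{j+3}|\le H$, equation \eqref{e:R} gives
\[
R_j\le(H-1)-s(H-1)+d^2H=d^2-(s-1-d^2)(H-1)\le d^2 .
\]

\medskip
\noindent
{\bf Step 3: Digits when $d\le2$.} Either $d=1$ and $s\ge4$ is even, or $d=2$ and $s\ge7$ is odd. In both cases \eqref{e:bounds} gives $|R_j|\le s-d-1=2m$ for all $j$. In particular $|p_{k-1}|\le2m$.

Suppose that $|p_j|\le2m$. If $p_j$ is even, take $q_j=0$. If it is odd, take $q_j=\pm1$ with $q_jR_{j-1}\ge0$. Then $(p_j,q_j)$ is a digit, and $|p_{j-1}|\le\max\{|R_{j-1}|,d\}\le2m$.

\medskip
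\noindent
{\bf Step 4: Digits when $d\ge3$.} Here $s\ge d^2+3\ge3d+3$. Therefore
\[
2d\le2m-1,\qquad\lceil s/2\rceil\le2m-1,\qquad|R_j|\le s-3=2m+d-2 .
\]

We first arrange that the first nonzero term of $R_{k-1},R_{k-2},\dots$, if there is one, has modulus at most $2m-1$. Suppose that this term $R_j$ is larger. Then $j+1$ is clipped, so $j+1<k$ and $R_{j+1}=0$. Replace $I_{j+1}$ by the integer nearest to $y_{j+1}$, which is $\pm H_{j+1}$, and recompute $I_j,I_{j-1},\dots$ by the rule of Step~1. Now $j+1$ is not clipped and $R_{j+1}=\pm1$, while the $R_i$ with $i>j+1$ are unchanged. Formulas \eqref{e:R}--\eqref{e:bounds} hold as before. We still have $H_j\le H_*$, so at most $2H_*$ further steps bring this quantity to zero.

Before the first nonzero term, we use the digit $(0,0)$. From that term on, we maintain
\[
1\le|p_j|\le2m-1 .
\]
Given this, $(p_j,\pm1)$ are digits if $p_j$ is odd, and $(p_j,0)$, $(p_j,\pm2)$ are digits if $p_j$ is even. Let $R=R_{j-1}$; by symmetry, suppose that $R\ge0$.

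If $p_j$ is odd and $R\ne d$, take $q_j=1$. Then $p_{j-1}=R-d$ is a nonzero element of $[-d,2m-2]$. If $p_j$ is even and $R\ne2d$, take $q_j=2$. Then $p_{j-1}=R-2d$ is a nonzero element of $[-2d,2m-2]$. In the two remaining cases take $q_j=-1$ and $q_j=0$, respectively, which gives $p_{j-1}=2d$. In every case $1\le|p_{j-1}|\le2m-1$.

\medskip
\noindent
{\bf Step 5: The last digit.} Let $j$ be the first index reached with $H_j=0$. Then $j\ge k-1-4H_*>k-J$, and $I_j=I_{j+1}=I_{j+2}=0$. The vector $v_{j+1}$ lies in $\Lambda$, so it equals $(0,U',0)$ with $U'$ even. Hence $p_j=-dU'$ is even. By Step~3 or Step~4, $|p_j|\le2m$. We may therefore choose $q_j=0$ at this index, and \eqref{e:p} gives $v_j=0$.
\end{proof}

\subsection{Agreement at every scale; Proof of Theorem~\ref{t:narrow}}

\begin{proof}[{\bf Proof of Proposition~\ref{p:almostPeriods}}]
Let $Z=\{i\in\mathbb Z\mid x_i\ne x_{i+t}\}$ and let $J\le k\le K$. Any interval of length $2|B_{k+2}|$ contains a tile of level $k+2$, hence a tile $B_{k+1}$, hence a run $A_k^n$. Since $m\ge1$, we see from \eqref{e:sub} that $n|A_k|\ge|B_k|$. So the translate by $t$ of this run, endpoints included, contains a vertex $u'$ of level $k$. The run then has a vertex $u$ of level $k$ with
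\[
|u'-u-t|\le|A_k|/2\le h_k/2 .
\]

By Lemmas~\ref{l:bounded}, \ref{l:steer} and~\ref{l:moves}, we can move $u$ and $u'$ by $O(h_k)$ so that they become vertices of some level $j>k-J$ with $u'=u+t$. All tiles of level $j$ begin with the same tile of level $j-1$. Hence $Z$ misses an interval of length at least $|A_{k-J}|$ starting at $u$.

We have found constants $C_1\ge1$ and $c_1>0$, depending only on the alphabet, with the following property. For $J\le k\le K$, every interval of length $C_1h_k$ contains an interval of length $c_1h_k$ which misses $Z$. The ratios $h_{k+1}/h_k$ are bounded. So there are integers $N\ge2$ and $i_0$, again depending only on the alphabet, such that whenever $i>i_0$ and $N^i\le h_K$, one of the $N$ equal parts of any interval of length $N^i$ misses $Z$.

By induction on $i$, the proportion of $Z$ in such an interval is at most $(1-1/N)^{i-i_0}$. Take $i=\lfloor\log_Nh_K\rfloor$ and recall that $h_K\ge3^K$. The upper density of $Z$ is thus $O(\kappa^K)$ for some $\kappa<1$, uniformly in $x$. For almost every $x$, the density of $Z$ is $D(t)$.
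\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:narrow}}]
Summing over pieces, Proposition~\ref{p:almostPeriods} gives $D(|P|)=O(\kappa^k)$ for all $k$-prefixes $P$. By Lemma~\ref{l:criteria}~(i), the spectrum is purely discrete. Proposition~\ref{p:group} gives the eigenvalues.

If $b=a+2$, the incidence matrices are unimodular. Then $\Gamma$ is generated by the $f_0(V)$, whose sum is $1$. So $\Gamma=\mathbb Z+\mathbb Z\,\nu[aa]+\mathbb Z\,\nu[bb]$, and these three generators are rationally independent. By the Halmos--von Neumann theorem, an ergodic system with pure discrete spectrum is determined by its group of eigenvalues. The last statement follows.
\end{proof}

\section{The alphabet $\{1,3\}$}\label{s:oneThree}
Now $m=0$, so the only digit is $(0,0)$. We instead measure how far the tiles are from commuting. This is a quantitative form of the method of balanced pairs, see \cite{SS}; compare also the two-dimensional extensions of substitutions in \cite{SAI}. Up to reversing all images,
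\[
\sigma_k:\quad A\mapsto M,\qquad B\mapsto AMB,\qquad M\mapsto\begin{cases}MB&\text{if }\varepsilon_k=1,\\ AM&\text{if }\varepsilon_k=-1.\end{cases}
\]
Let $\varphi=(1+\sqrt5)/2$. Let $N(k)$ be the number of $j<k$ with $\varepsilon_j=1$, and set $\kappa_k=(8/9)^{N(k)}$.

\subsection{Growth of tiles}

\begin{Lem}\label{l:growth}
For each $V$ we have $f_k(V)=O(\kappa_k\varphi^{-k})$.
\end{Lem}

\begin{proof}
We have $|A_{k+1}|=|M_k|$, as well as $|M_k|+|A_k|\le|M_{k+1}|$ and $|B_{k+1}|\le|M_{k+1}|+|B_k|$. By induction, these give $|B_k|\le2|M_k|+|A_k|$. Hence $|M_{k+1}|\le|M_k|+|B_k|\le4|A_{k+1}|$. The number $G_k=\varphi|M_k|+|A_k|$ is therefore at most $8|A_k|$.

If $\varepsilon_k=-1$, then $G_{k+1}=\varphi G_k$. If $\varepsilon_k=1$, then $G_{k+1}=\varphi G_k+\varphi(|B_k|-|A_k|)$. For $k\ge1$,
\[
|B_k|-|A_k|=|A_{k-1}|+|B_{k-1}|\ge|A_k|\ge G_k/8 .
\]
So $1/G_k=O(\kappa_k\varphi^{-k})$. Finally, $f_k(V)\le1/|A_k|\le8/G_k$.
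\end{proof}

\subsection{The cost of exchanging two tiles}
We use two symmetric cost functions $\delta_k(V,W)$, both zero when $V=W$. The first is the number of positions at which the words $V_kW_k$ and $W_kV_k$ differ. The second depends on an integer valued additive function $z$, defined from level $0$ on, and is
\[
\delta_k(V,W)=\big|\,|V_k|\,z(W_k)-|W_k|\,z(V_k)\,\big| .
\]
For either choice, put
\[
\xi_k=\delta_k(A,B),\qquad\eta_k=\delta_k(A,M),\qquad\zeta_k=\delta_k(B,M),
\]
and $\gamma(V_k)=\sum_Wf_k(W)\,\delta_k(V,W)$.

\begin{Lem}\label{l:use}
For the first cost function, $D(|V_k|)\le\gamma(V_k)$. For the second, if $\theta$ is the mean of $z$ and $r=\theta|\cdot|-z$, then $|r(V_k)|\le\gamma(V_k)$.
\end{Lem}

\begin{proof}
Let $w$ be a long segment of a $\nu$-typical point, made of tiles of level $k$. We pass from $V_kw$ to $wV_k$ by moving $V_k$ across one tile at a time. So these words differ in at most $(\gamma(V_k)+o(1))|w|$ positions. Apart from their ends, they compare $w$ with its translate by $|V_k|$, and so differ in $(D(|V_k|)+o(1))|w|$ positions.

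The second statement follows from the identity
\[
r(V_k)=\sum_Wf_k(W)\big(|V_k|z(W_k)-|W_k|z(V_k)\big).\qedhere
\]
\end{proof}

\begin{Lem}\label{l:exchange}
For either cost function, $\xi_k,\eta_k,\zeta_k$ are $O(\varphi^k)$. Furthermore, $\eta_{k+1}\le\eta_k$ whenever $\varepsilon_k=-1$.
\end{Lem}

\begin{proof}
Suppose that a sequence of exchanges of adjacent letters turns $\sigma_k(VW)$ into $\sigma_k(WV)$. Then $\delta_{k+1}(V,W)$ is at most the sum of the costs $\delta_k$ of these exchanges. For the first cost function, this is the triangle inequality. For the second, assign the number $\sum_{i<j}|E_i|\,z(E_j)$ to a concatenation $E_1\cdots E_l$ of tiles of level $k$. An exchange alters this number by plus or minus its cost, and the total change is $\pm\delta_{k+1}(V,W)$.

We use the following exchanges, reversed if $c_k=3$:
\[
\begin{array}{c|c|l|l}
\varepsilon_k&V,W&\text{exchanges}&\text{resulting bound}\\ \hline
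\pm1&A,B&MAMB\to AMMB\to AMBM&\xi_{k+1}\le\eta_k+\zeta_k\\
1&A,M&MMB\to MBM&\eta_{k+1}\le\zeta_k\\
1&B,M&AMBMB\to MABMB\to MBAMB&\zeta_{k+1}\le\eta_k+\xi_k\\
-1&A,M&MAM\to AMM&\eta_{k+1}\le\eta_k\\
-1&B,M&AMBAM\to AMABM\to AMAMB&\zeta_{k+1}\le\xi_k+\zeta_k
\end{array}
\]
For both signs, $\eta_{k+1}+\zeta_{k+1}\le\xi_k+\eta_k+\zeta_k$. Hence $\xi_k+\varphi(\eta_k+\zeta_k)$ grows by a factor of at most $\varphi$ at each step.
\end{proof}

\subsection{Summing along a prefix; Proof of Theorem~\ref{t:oneThree}}
Lemmas~\ref{l:growth} and~\ref{l:exchange} give $\gamma(V_k)=O(\kappa_k)$. This bound need not be summable when $c$ has long alternating subwords. Along such a subword, however, the tiles $A$ and $M$ satisfy a better bound, and a prefix has at most two pieces of type $B$.

\begin{Lem}\label{l:sum}
For either cost function, the sum of $\gamma$ over the pieces of a $k$-prefix tends to zero as $k\to\infty$, uniformly in the prefix. Also, $\gamma(V_k)\to0$ over the tiles of positive frequency. If $c$ is not eventually alternating, then $\gamma(V_k)\to0$ over all tiles.
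\end{Lem}

\begin{proof}
Call a maximal interval $[j_0,j_1]$ of levels on which $N(j)$ is constant a \emph{stretch}. Then $\varepsilon_j=-1$ for $j_0\le j<j_1$. There is a stretch with $j_1=\infty$ exactly when $c$ is eventually alternating.

Let $j$ lie in the stretch $[j_0,j_1]$. By Lemma~\ref{l:exchange}, $\eta_j\le\eta_{j_0}=O(\varphi^{j_0})$. When $\varepsilon_j=-1$, the letter $B$ occurs only in the image of $B$, and there just once. Thus $f_j(B)$ is constant on the stretch. By Lemma~\ref{l:growth}, it is $O(\kappa_j\varphi^{-j_1})$, and it is zero if $j_1=\infty$. Consequently,
\begin{equation}\label{e:gamma}
\gamma(A_j)+\gamma(M_j)=O\big(\kappa_j(\varphi^{j_0-j}+\varphi^{j-j_1})\big),\qquad\gamma(B_j)=O(\kappa_j).
\end{equation}
This proves the last two statements.

Now take a $k$-prefix, with types $W^j$ as in the definition of its pieces. No image under $\sigma_j$ contains $B$ twice. So a piece $B_j$ requires that $W^j\ne B$, and also that $j=j_1$ or $W^{j+1}=B$. For $j_0\le j<j_1$, the equality $W^j=B$ implies $W^{j+1}=B$. Hence at most one such $j$ has both $W^j\ne B$ and $W^{j+1}=B$. A stretch thus supplies at most two pieces of type $B$. An infinite stretch supplies none, since all pieces have positive frequency.

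By \eqref{e:gamma}, the pieces from any one stretch contribute $O(\kappa_{j_0})$ in total. If all stretches are finite, the whole sum is $O(\kappa_k)$, and $\kappa_k\to0$. Otherwise, for $k$ in the last stretch $[j_0,\infty)$, the sum is $O(\varphi^{j_0-k})$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:oneThree}}]
With the first cost function, Lemmas~\ref{l:use}, \ref{l:sum} and~\ref{l:criteria}~(i) show that the spectrum is purely discrete. They also give $D(|V_k|)\to0$ over the tiles of positive frequency. Along these tiles, $F\circ S^{|V_k|}\to F$ in $L^2$ for each cylinder function $F$, and so for each $F\in L^2$. Every eigenvalue therefore satisfies the hypothesis of Lemma~\ref{l:residue}, and lies in $e(\Gamma)$.

Since $d=1$, the incidence matrices are unimodular and $\Gamma=\mathbb Z+\mathbb Z\,\nu[11]+\mathbb Z\,\nu[33]$. Each $\theta\in\Gamma$ is thus the mean of an integer valued additive function $z$ defined from level $0$ on. With the second cost function, Lemmas~\ref{l:use}, \ref{l:sum} and~\ref{l:criteria}~(ii) show that $e(\theta)$ is an eigenvalue. The Halmos--von Neumann theorem now gives the stated isomorphism.

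Finally, suppose that $c$ is not eventually alternating and that $z$ has mean zero. Then $|z(V_k)|\le\gamma(V_k)\to0$ for all three types. So $z$ vanishes at high levels, and hence at level $0$. This shows that $1,\nu[11],\nu[33]$ are rationally independent, and the subgroup is the whole torus.
\end{proof}

\end{document}
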